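\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{qthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Small knots and an arbitrary knot]{Thin position for a connected sum of small knots and an arbitrary knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rieck and Sedgwick proved that a connected sum of $mp$--small knots in thin position is a stack of its summands. We show that one summand may be arbitrary, provided that for each other summand $J$ its width is at most $w(J)$ or at most $c^{b(J)}$. Here $b$ is bridge number and $c>1$ is a constant. The exponential bound is optimal apart from its base: for every $n$ there is a knot $K$ of width at most $C^n$ such that $w(K\#J)=w(K)$ for all knots $J$ with $b(J)\le n$.
\end{abstract}

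\maketitle

\section{Introduction}

The width of a knot in $S^3$ was defined by Gabai \cite{G}, and an embedding that realizes it is called a thin position. For a connected sum one has
\begin{equation}\label{bounds}
\max\{w(K),w(J)\}\le w(K\#J)\le w(K)+w(J)-2 .
\end{equation}
The lower bound is due to Scharlemann and Schultens \cite{SS}. The upper bound comes from a \emph{stack}, in which one summand is placed above the other. Rieck and Sedgwick \cite{RS} proved that if all the summands are $mp$--small (see Section \ref{prelim}), then every thin position is a stack; see also Wu \cite{W}. When only $J$ is $mp$--small, Hendricks \cite{He} showed that $w(K\#J)>w(J)$ for non-trivial $K$. Taylor and Tomova \cite{TT2} obtained additivity for all knots, but for a different notion of width.

Must all the summands be $mp$--small? Some hypothesis is needed, since Blair and Tomova \cite{BT2} found knots $K$ with $w(K\#J)=w(K)$ for two-bridge $J$. Our first theorem shows that one summand may nevertheless be arbitrary, and may be far more complicated than the others. A \emph{layer} is a horizontal slab, bounded by twice-punctured levels, that holds one summand in minimal bridge position.

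\begin{qthm}[\ref{main}]
There is a constant $c>1$ with the following property. Let $J_1,\dots,J_r$ be non-trivial $mp$--small knots, and let $K$ be any knot with
\[ w(K)\le\max\{w(J_i),\,c^{\,b(J_i)}\}\quad\text{for each } i. \]
Then in every thin position of $K\#J_1\#\cdots\#J_r$ the knots $J_i$ occupy disjoint layers, and deleting these layers leaves a thin position of $K$. In particular the sum has width $w(K)+\sum_i (w(J_i)-2)$.
\end{qthm}

Taking $K$ trivial recovers the theorem of \cite{RS}. For two summands, only the wider one needs to be $mp$--small. Moreover, width is additive for any given $K$ and every $mp$--small knot of bridge number at least $\log_c w(K)$.

One might hope to drop the bound on $w(K)$ once $b(J)\ge3$. Scharlemann and Thompson \cite{ST} proposed, for each $n$, knots whose width should be unchanged by adding an $n$--bridge summand. Blair and Tomova \cite{BT1} showed that for $n>2$ the proposed positions are not thin. They asked whether any position of this general kind (a ``generalized type-$n$ embedding'') is thin, and suggested that for $n>2$ perhaps none is. We show that thin ones exist for all $n$.

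\begin{qthm}[\ref{absorb}]
There is a constant $C$ such that for every $n\ge2$ there is a knot $K$ with $w(K)\le C^n$ and
\[ w(K\#J)=w(K)\quad\text{for every knot $J$ with } b(J)\le n. \]
\end{qthm}

Thus, for every non-trivial $mp$--small knot $J$, the least width of a knot $K$ for which $w(K\#J)<w(K)+w(J)-2$ lies between $c^{\,b(J)}$ and $C^{\,b(J)}$. We do not determine the best base, and our two constants are far apart.

The proof of Theorem \ref{main} uses the thinning theorem of Taylor and Tomova \cite{TT1} to find level meridian disks of a swallow-follow solid torus. We then cut along level arcs, as in \cite{RS}, or re-embed the solid torus, an idea from \cite{SS}. The examples use the mechanism of \cite{ST}, with the tangles rearranged into a spiral of geometrically decreasing sizes. As in \cite{BT2,HT}, the tangles have bridge spheres of high distance.

\section{Preliminaries}\label{prelim}

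Knots are oriented. A knot is \emph{$mp$--small} if its exterior contains no essential planar surface with meridional boundary. A non-trivial $mp$--small knot $J$ is prime, and $w(J)=2b(J)^2$ by Thompson \cite{Th}.

A \emph{position} of a knot $L$ is a height function $h$ on $S^3$ with two critical points, whose restriction to $L$ is Morse with distinct critical values. The \emph{size} of a sphere $F$ transverse to $L$ is $y(F)=|F\cap L|/2$. When counting levels we take one between each two consecutive critical heights of $L$. The width of the position is $w=2\sum_P y(P)$, summed over the levels. Levels at which the size has a local maximum are \emph{thick}, and those at which it has an interior local minimum are \emph{thin}. An \emph{ascending arc} of $L$ runs from a minimum to the next maximum. We use three expressions for the width:
\begin{align}
w&=\sum_{\text{critical points}}(\text{mean number of strands just above and just below}),\label{crit}\\
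w/2&=\sum_{\text{thick}}y^2-\sum_{\text{thin}}y^2,\label{squares}\\
w/2&=\#\{\text{ordered pairs of ascending arcs with overlapping heights}\}.\label{pairs}
\end{align}
The first is immediate and the second is \cite[Lemma 6.2]{SS}. In the third, a variant of the split pairs of \cite{RS}, an arc may be paired with itself. It follows from \eqref{squares}, because a minimum that raises the size to $y$ creates $y^2-(y-1)^2$ new pairs.

\begin{dfn}
A non-trivial knot $J$ \emph{occupies a layer} if there is a slab between two levels of size one that caps off to give $J$, and whose critical points are $b(J)-1$ minima followed by $b(J)-1$ maxima.
\end{dfn}

\begin{dfn}
A disk is \emph{light} if it has at most one puncture. A connected subsurface $G$ of a sphere $H$ is \emph{large} if its complement consists of light disks, the \emph{caps}. The sphere is \emph{almost level} if some large subsurface lies in a regular level.
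\end{dfn}

Surgery on a sphere along a light disk gives two spheres. Every sphere has an even number of punctures, so neither has greater size than the original. If the original is almost level, then up to isotopy so are both new spheres, because the boundary of the disk can be pushed off the caps.

A \emph{multiple bridge sphere} is an oriented multiple v.p.-bridge surface for $(S^3,L)$, in the sense of \cite{TT1}, whose components are spheres. Its components are called thick or thin, and each complementary region has exactly one thick boundary sphere. Cutting a region along suitable light disks with boundary on that sphere leaves product collars of its thin boundary spheres, and balls containing at most one unknotted arc. In particular a thin sphere has size at most that of either adjacent thick sphere. The thick and thin levels of a position are an example.

\begin{thm}[Taylor and Tomova]\label{TT}
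Any multiple bridge sphere can be changed into one whose thin spheres are essential, and for which cutting along the twice-punctured thin spheres and capping off leaves only prime and trivial knots. This is done by isotopies and finitely many moves of the following kinds.
\begin{enumerate}
\item[(i)] Surger a thick sphere along a light disk and discard one of the resulting spheres.
\item[(ii)] Delete a thick sphere and a thin sphere that cobound a product.
\item[(iii)] Given disjoint light disks on opposite sides of a thick sphere, replace it by four thick spheres, obtained by surgery along each disk alone, and three thin spheres, obtained by surgery along both.
\end{enumerate}
\end{thm}

This is the Main Theorem of \cite{TT1} in the case of spheres. For the statement on prime factors see \cite[Section 5]{TT2}; it is restated in \cite{TT3}. Unperturbing and undoing a removable arc are of kind (i), consolidation is (ii), and untelescoping is (iii).

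\section{Level meridian disks for an $mp$--small summand}

We write $x_+=\max\{x,0\}$.

\begin{lem}\label{thinning}
Let $J_1,\dots,J_r$ be non-trivial $mp$--small knots, let $b=\max_i b(J_i)$, and take any position of $L=K\#J_1\#\cdots\#J_r$, of width $w$.
\begin{enumerate}
\item[(a)] $w\ge 2+\sum_i(w(J_i)-2)+2\sum_P\,(y(P)-b)_+$.
\item[(b)] For each $i$ there are an almost level sphere $H$ and disjoint balls missing $H$, each meeting $L$ in one arc, such that unknotting these arcs turns $L$ into $J_i$ and $H$ into a bridge sphere.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Theorem \ref{TT} to the thick and thin levels, and cut along the twice-punctured thin spheres. By unique factorization we can assign to each $J_i$ its own piece. A thin sphere inside that piece would have at least four punctures. It would remain incompressible after capping off, since a disk can be pushed off the capping balls. As $J_i$ is $mp$--small, the piece therefore contains no thin sphere and just one thick sphere $H$. After capping off, each side of $H$ consists of balls with at most one unknotted arc, glued along light disks, and so is a trivial tangle. The sphere $H$ comes from a level by surgeries along light disks, so it is almost level after an isotopy. This proves (b).

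For (a), consider the convex increasing function $\Phi(y)=y^2-(y-b)_+^2$ and the quantity
\[ Q=\sum_{\text{thick}}\Phi(y)-\sum_{\text{thin}}\Phi(y). \]
Initially $Q=w/2-\sum_P(y(P)-b)_+$, by the telescoping that gives \eqref{squares}. Moves (i) and (ii) do not increase $Q$. In move (iii), two of the new thick spheres have the same sizes as two of the new thin spheres. After canceling these, a term $\Phi(y)$ is replaced by
\[ \Phi(y-\alpha)+\Phi(y-\beta)-\Phi(y-\alpha-\beta),\qquad \alpha,\beta\ge0, \]
which is no larger, by convexity.

At the end, $Q-1$ is the sum over the pieces of $Q'-1$, where $Q'$ is computed from the spheres interior to the piece. The piece of $J_i$ has $Q'\ge b(J_i)^2$. Every other piece has $Q'\ge1$: choose one thick sphere as a root, and match each thin sphere with the adjacent thick sphere farther from the root. Hence $Q\ge1+\sum_i(b(J_i)^2-1)$.
\end{proof}

\begin{lem}\label{necks}
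Let $L=K'\#J$ be in any position, with $J$ non-trivial and $mp$--small. There are a solid torus $V\supset L$ and a disk $\Omega$ in a regular level such that:
\begin{enumerate}
\item[(a)] $L$ is a core of $V$ with $K'$ tied in it;
\item[(b)] $\Omega\cap V$ consists of $2n\ge 2b(J)$ meridian disks of $V$ in the interior of $\Omega$;
\item[(c)] these disks cut $V$ into balls $V_1,\dots,V_{2n}$, in cyclic order, where $V_i$ leaves $\Omega$ upward at both ends for odd $i$, and downward at both ends for even $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $H$ from Lemma \ref{thinning}(b), with $2n$ punctures and with a large subsurface $G$ in a level $P$. Shrinking $G$, assume that every puncture lies in a cap. Let $\Sigma$ be $H$ with the punctured caps removed, and let $c_1,\dots,c_{2n}$ be its boundary circles. On each side of $H$ choose $n-1$ disjoint compressing disks that separate the bridges from one another, miss the balls of Lemma \ref{thinning}(b), and have boundary in the interior of $G$. Let $Y$ be the union of $\Sigma$ and these disks. The complement $V$ of a thin regular neighborhood of $Y$ is a cyclic chain of $2n$ balls, each containing one bridge. It is therefore a solid torus satisfying (a).

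The complex $Y$ is obtained from $G$ by attaching $2$--cells disjoint from $L$. Each $c_i$ bounds a disk in $P$ disjoint from the interior of $G$, and we may assume that these disks meet the $2$--cells transversely in circles. Surger them along innermost subdisks of the cells, discarding closed components. We obtain disjoint disks $\Delta_i$ with $\Delta_i\cap Y=\partial\Delta_i=c_i$. All the punctures of $\Delta_i$ lie in a connected level subsurface containing $c_i$.

The sphere $H'=\Sigma\cup\bigcup\Delta_i$ meets $V$ in $2n$ disks. Each has an odd number of punctures, so is a meridian disk. The balls between them lie alternately on the two sides of $H'$. All the punctures of $H'$ lie in a connected subsurface of $H'\cap P$, hence in a level disk $\Omega\subset H'$. Since $H'\setminus\Omega$ is an unpunctured disk, an ambient isotopy that preserves $H'$ and fixes $L$ moves $V$ off it.
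\end{proof}

We call the disks of $\Omega\cap V$ \emph{necks}, and take their height to be $0$. A critical point of $L$ is \emph{upper} or \emph{lower} according to the sign of its height.

\begin{lem}\label{reorder}
Reorder the critical points of $L$ so that the order within each $V_i$ is kept, and so that for even $i$ the lower critical points of $V_i$ precede the upper critical points of $V_{i\pm1}$. Then the width computed from the new order is at least $w(K')$.
\end{lem}

\begin{proof}
Choose a vertical arc from pole to pole that misses $L$ and passes through $\Omega\setminus V$. Push $V$ off this arc, fixing $L$ and the necks. Now $V$ lies in $\mathbb R^3$, the levels are horizontal planes, and every neck is joined to infinity by a level arc outside $V$.

Translate the balls $V_i$ horizontally until they are far apart. Reparametrize height on each separately so as to realize the new order. For odd $i$ put the two end disks of $V_i$ just below its first upper critical point, and for even $i$ just above its last lower critical point. The end disks of each odd ball are then higher than those of its neighbors. Join the two copies of each neck by a thin, steadily descending tube that follows the level arc out from one copy and the level arc in to the other. The tube can be chosen to realize the original identification of the two disks.

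This re-embeds $V$, preserving orientation, and adds no critical points to $L$. By Lemma \ref{necks}(a) the image of $L$ has $K'$ as a summand, so \eqref{bounds} applies.
\end{proof}

\section{Connected sum of small knots and an arbitrary knot}

\begin{thm}\label{main}
There is a constant $c>1$ with the following property. Let $J_1,\dots,J_r$ be non-trivial $mp$--small knots, and let $K$ be any knot with $w(K)\le\max\{w(J_i),c^{\,b(J_i)}\}$ for each $i$. Then in every thin position of $L=K\#J_1\#\cdots\#J_r$ the knots $J_i$ occupy disjoint layers, and deleting these layers leaves a thin position of $K$. In particular $w(L)=w(K)+\sum_i(w(J_i)-2)$.
\end{thm}

\begin{proof}
Let $J$ be one of the $J_i$ with the largest bridge number $b$, and write $L=K'\#J$. By \eqref{bounds},
\begin{equation}\label{budget}
w(L)\le w(K')+2b^2-2 .
\end{equation}
It suffices to show that $J$ occupies a layer. Deleting that layer lowers the width by $2b^2-2$, so it leaves a thin position of $K'$, and we induct on $r$.

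Apply Lemma \ref{necks} to the given thin position. Let $y$ be the size of the level containing the $2n$ necks, and let $e$ be the number of necks with more than one puncture. Each of these has at least three, so $y\ge n+e$. Two lemmata treat the cases of small and large $e$. Neither uses the bound on $w(K)$.

\begin{lem}\label{few}
Either $J$ occupies a layer, or $e\ge\max\{n,(8n-12)/5\}$.
\end{lem}

\begin{lem}\label{many}
There are absolute constants $n_0$ and $c_0>1$ such that, if $n\ge n_0$ and $e\ge(8n-12)/5$, then more than $c_0^{\,n}$ levels have size greater than $n$.
\end{lem}

Choose $c\in(1,c_0]$ with $c^{\,n_0}\le8$, and suppose that $J$ does not occupy a layer. Lemma \ref{thinning}(a) and \eqref{bounds} give
\[ w(K)\ge2+2\sum_P(y(P)-b)_+ . \]
By Lemma \ref{few}, $y\ge2b$, so the sum is at least $b^2$. Hence $w(K)>w(J)\ge8$. Also $w(K)>c^{\,n}\ge c^{\,b}$, by Lemma \ref{many} if $n\ge n_0$ and by the choice of $c$ otherwise. This contradicts the hypothesis. It remains to prove the lemmata.

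\begin{proof}[Proof of Lemma \ref{few}]
Put $k=\lfloor e/2\rfloor$. If $5k\ge4n-6$, then $e\ge2k\ge(8n-12)/5$, and also $2k\ge n$ (for $n=2,3$ use that $k$ is an integer). So assume $5k<4n-6$. Then $k\le n-2$, and at least three necks have a single puncture.

These necks cut $V$ into $2n-e$ balls, each meeting $L$ in one arc $\sigma_i$. The local knots of these arcs sum to $K'$. Close up $\sigma_i$ by an arc in $\Omega$ that lies outside $V$ except for a radius of each end neck. The resulting knot $L_i$ has the local knot of $\sigma_i$ as a summand. Perturb the closing arc to have at most one critical point, and let $w_i$ be the width of this position of $L_i$. By \eqref{bounds},
\begin{equation}\label{split}
w(K')-2\le\sum_i(w_i-2).
\end{equation}

Let $\sigma_i$ have $2u_i$ strands just above height $0$ and $2l_i$ just below. Put $y_i=\max\{u_i,l_i\}$. Then $\sum u_i=\sum l_i=y$ and $|u_i-l_i|\le1$. The closing arc contributes $|u_i^2-l_i^2|$ to $w_i$ in \eqref{crit}.

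Above height $0$ single out $u_i$ maxima of $\sigma_i$, those at which its number of strands first drops to each smaller value. Given such maxima on $\sigma_i$ and on $\sigma_j$, with $i\ne j$, the lower one is passed by a pair of strands that we charge to the higher one. In this way \eqref{crit} receives at least $2u_iu_j$ from critical points of one of these two arcs being passed by the other above height $0$. It receives at least $2l_il_j$ below. Hence
\begin{equation}\label{interplay}
\begin{split}
w(L)&\ge\sum_i\bigl(w_i-|u_i^2-l_i^2|\bigr)+2\sum_{i<j}(u_iu_j+l_il_j)\\
&=\sum_i w_i+2y^2-2\sum_i y_i^2 .
\end{split}
\end{equation}
With \eqref{budget} and \eqref{split} this gives $y^2-\sum(y_i^2-1)\le b^2\le n^2$.

Put $d=y-n$, so that $d\ge e\ge2k$. From $2y\ge\sum(2y_i-1)$ we get $\sum(y_i-1)\le d+k$, and therefore $\sum(y_i^2-1)\le(d+k+1)^2-1$. It follows that
\[ 2d(n-k-1)-k(k+2)\le0 . \]
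The left side is at least $k(4n-5k-6)$, so $k=0$, and then $d=0$. Thus $e=0$, $y=n=b$, and equality holds in \eqref{interplay}.

Now $n$ of the arcs $\sigma_i$ lie entirely above height $0$ and $n$ entirely below. By equality, each upper arc other than the tallest has a single critical point, and this lies below all the critical points of the tallest. The same holds below height $0$. So the $b-1$ minima and $b-1$ maxima nearest height $0$ form a slab bounded by levels of size one. Deleting it leaves $\#_iL_i$, which has $K'$ as a summand. The slab therefore caps off to a summand of the prime knot $J$. This summand is non-trivial because the position is thin, so it is $J$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{many}]
We derive a family of inequalities from Lemma \ref{reorder}, and then average them.

\medskip\noindent\emph{Blocks.}
Read the upper critical points of $V_i$ in ascending order, and end a \emph{block} whenever the number of strands of $L\cap V_i$ reaches a new low. Every component of $L\cap V_i$ ends at height $0$, so every upper critical point lies in a block. Each block lowers the size by one, so there are $y$ upper blocks in all. Number them $1,\dots,y$ by the heights at which they end. Define and number the lower blocks in the same way, reading downward.

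Let $\ell_\sigma$ be the total number of critical points in the upper blocks $1,\dots,\sigma$. When the size first falls to $n$, the first $y-n$ blocks have ended. So it suffices to show that $\ell_{y-n}>c_0^{\,n}$.

Reorder the critical points as lower blocks $y,\dots,1$ followed by upper blocks $1,\dots,y$. A critical point of $V_i$ is now passed by the least number of strands that $V_j$ originally had between height $0$ and the end of that point's block. By \eqref{crit}, the width has not increased. Call the smaller of the sizes at the two ends of a block its \emph{floor}. Among orders that keep the blocks intact, half the width equals a constant plus the sum, over the blocks, of the floor times the number of critical points.

\medskip\noindent\emph{The inequality.}
Call the odd indices in $\{1,\dots,2n\}$ \emph{sites}. Two sites $p\ne q$ divide the remaining indices into two arcs of the cycle. For an upper block $\sigma$, let $f_{pq}(\sigma)$ count the critical points of blocks $1,\dots,\sigma$ that do not lie in the same arc as $\sigma$. If $\sigma$ lies at $p$ or $q$, this is $\ell_\sigma$. Suppose that $u_Y$ and $u_Z$ of the first $\tau$ upper blocks lie in the two arcs $Y$ and $Z$, and that $u_0$ lie at $p$ or $q$. We claim that
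\begin{equation}\label{key}
u_Yu_Z+\sum_{\sigma\le\tau}f_{pq}(\sigma)<n^2+u_0\,\ell_\tau .
\end{equation}

Take the first $u_Y+u_Z$ lower blocks, and count those at $p$ or $q$ with a fixed one of the arcs. Say that $l_Y$ belong to $Y$ and $l_Z$ to $Z$. Name the arcs so that $\delta=l_Y-u_Y=u_Z-l_Z\ge0$. Arrange the chosen lower and upper blocks in five groups, keeping the order within each group:
\[ \text{lower }Z,\quad\text{upper }Z,\quad\text{lower }Y,\quad\text{upper }Y,\quad\text{upper at $p$ or $q$}. \]
This order is allowed by Lemma \ref{reorder}. The floors decrease as follows, where only chosen blocks are counted, and ``earlier'' and ``later'' refer to the numbering.
\[
\begin{array}{l|l}
\text{block}&\text{decrease of its floor}\\\hline
\text{lower }Z&\#(\text{later lower }Y)\\
\text{lower }Y&\#(\text{later lower }Z)+\delta\\
\text{upper }Z&\#(\text{later upper }Y)-\#(\text{earlier upper at }p,q)+\delta\\
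\text{upper }Y&\#(\text{later upper }Z)-\#(\text{earlier upper at }p,q)\\
\text{upper at }p,q&\#(\text{later upper }Y\text{ or }Z)
\end{array}
\]
The lower blocks reduce half the width by at least $l_Yl_Z+\delta l_Y=l_Yu_Z\ge u_Yu_Z$. The upper blocks reduce it by at least $\sum_{\sigma\le\tau}f_{pq}(\sigma)-u_0\ell_\tau$. By Lemma \ref{reorder} and \eqref{budget}, the total reduction is less than $n^2$. This proves \eqref{key}. Note also that the sum in \eqref{key} is at least $u_Yu_Z$.

\medskip\noindent\emph{Many sites are late.}
From now on $n$ is large, and ``block'' means one of the first $y-n$ upper blocks. The \emph{scale} of $\sigma$ is $i(\sigma)=\lfloor\log_2\ell_\sigma\rfloor$. At most $2^i$ blocks have scale $i$. Let $I$ be the largest scale; we must bound $I$ below by a positive multiple of $n$. Put $i_0=\lfloor1.4\log_2n\rfloor$. A block is \emph{early} if its scale is less than $i_0$, and \emph{late} otherwise. A site is \emph{late} if it has at most two early blocks and at least one late block.

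We claim that at least $n/100$ sites are late. Suppose not. A site with $\epsilon\in\{0,1,2\}$ multiply punctured necks carries at least $1+\epsilon$ of the $y$ upper blocks; select its first $1+\epsilon$. This selects $n+e$ in all. Discard those numbered above $y-n$ and those at late sites. At least $e-3n/100\ge1.5n$ remain. They are all early, and at most three lie at any site.

At most $n^{0.9}$ sites have more than $\sqrt n$ early blocks. We can therefore choose $p$ and $q$, each with at most $\sqrt n$ early blocks, so that both arcs contain at least $0.74n$ early blocks. Taking $\tau$ to be the last early block in \eqref{key} gives
\[ 2(0.74n)^2<n^2+2n^{1.9}, \]
which is false for large $n$. This proves the claim.

\medskip\noindent\emph{Counting the late sites.}
Give a block of scale $i$ the weight $4^{-i}$. Let $S_v$ be the set of late sites whose late blocks have total weight in $[4^{-v},4^{1-v})$. Every late site lies in some $S_v$ with $0\le v\le I$. Fix $v$ and put $j_0=\max\{v,i_0\}$. The late blocks at sites of $S_v$ have scale at least $j_0$.

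Let $p\ne q$ lie in $S_v$. For each $i\ge j_0$ apply \eqref{key} to the blocks of scale at most $i$, keeping only those of scale $i$ on the left. Here $\ell_\tau<2^{i+1}$, and at most four of the blocks counted by $u_0$ are early. Multiply by $8^{-i}$ and sum over $i$:
\begin{equation}\label{avg}
\sum_{i(\sigma)\ge j_0}8^{-i(\sigma)}f_{pq}(\sigma)\le 2n^2\,8^{-j_0}+\tfrac83\,(4+8)\,4^{-v}\le B\,4^{-v},
\end{equation}
where $B=34$ if $2^v\ge n^2$, and $B=36n^{0.6}$ otherwise.

Fix $q\in S_v$, order the indices linearly starting at $q$, and put $S'=S_v\setminus\{q\}$. Let $m_j$ be a median of the indices of the first $2^j$ upper critical points, listed block by block. Define
\[ A_j=2^j\sum_{i(\sigma)\ge j}8^{-i(\sigma)} . \]
This does not depend on $v$. The blocks of scale $j$ have total weight at most $A_j$, and
\[ A_j\le2A_{j-1},\qquad A_j\le2^{1-j}. \]
Call $j\in[j_0,I]$ \emph{high} if $A_j>4B\,4^{-v}$, and \emph{low} otherwise. Let $R_v$ be the number of maximal runs of consecutive high scales.

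If $j$ is high, no $p\in S'$ lies in the closed interval between $m_{j-1}$ and $m_j$. Otherwise at least $2^{j-2}$ of the first $2^j$ critical points have index at most $p$, and as many have index at least $p$. Then $f_{pq}(\sigma)\ge2^{j-2}$ whenever $i(\sigma)\ge j$, contradicting \eqref{avg}. So the medians along a run all lie in one gap of $S'$.

For a late block $\sigma$ at a site of $S'$, let $d(\sigma)$ count the $p\in S'$ in the closed interval between that site and $m_{i(\sigma)}$. For each such $p$ we have $f_{pq}(\sigma)\ge2^{i(\sigma)-1}$. Summing \eqref{avg} over $p\in S'$ gives
\[ \sum_\sigma4^{-i(\sigma)}d(\sigma)\le2B\,|S'|\,4^{-v}. \]
These blocks have total weight at least $|S'|\,4^{-v}$, so those with $d(\sigma)\le4B$ have weight at least $|S'|\,4^{-v}/2$. Among the latter, the ones whose scales lie in a given run occupy at most $8B$ sites, so they weigh at most $32B\,4^{-v}$. Therefore
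\begin{equation}\label{count}
|S_v|\le1+64B\,R_v+2\cdot4^v\sum_{j\text{ low}}A_j .
\end{equation}

First sum \eqref{count} over the $v$ with $2^v\ge n^2$, for which $B=34$. A run starts at $j_0$, or at a scale $j$ with $A_{j-1}\le4B\,4^{-v}<A_j\le2A_{j-1}$. For each $j$ the latter holds for at most one $v$. Hence $\sum_vR_v=O(I)$. For each $j$, the sum of $4^vA_j$ over the $v$ for which $j$ is low is a geometric series with terms at most $4B$. So these $v$ account for $O(I)$ sites.

Now let $2^v<n^2$. All scales $j>2v$ are low, and their $A_j$ sum to at most $2\cdot4^{-v}$. So \eqref{count} gives $|S_v|=O(B(v+1))$, and these $v$ account for $O(n^{0.6}\log^2n)$ sites.

Altogether $n/100\le O(I)+O(n^{0.6}\log^2n)$, with absolute constants. Since $\ell_{y-n}\ge2^I$, the lemma follows.
\end{proof}

With both lemmata established, Theorem \ref{main} is proved.
\end{proof}

\section{Every knot can be absorbed}

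The \emph{distance} of a bridge sphere is the distance, in the curve complex of the punctured sphere, between the sets of essential curves that bound compressing disks on its two sides. Johnson and Moriah \cite[Theorem 1.1]{JM} proved that a plat on $2a\ge6$ strands with $\nu-1$ rows of twist regions, each with at least three half twists, has distance $\lceil\nu/(2(a-2))\rceil$. The parities of the twists are unrestricted, so every permutation of the strands is realized by plats of arbitrarily high distance.

\begin{thm}\label{absorb}
There is a constant $C$ such that for every $n\ge2$ there is a knot $K$ with $w(K)\le C^n$ and $w(K\#J)=w(K)$ for every knot $J$ with $b(J)\le n$.
\end{thm}

\begin{proof}
Put $m=2n-2$, $r=6\cdot10^m+1$ and $s=3r$. Let $\Gamma$ be the graph with vertices $0,\dots,m+1$ and the following \emph{bundles} of edges:
\begin{itemize}
\item $s$ edges between $j$ and $j+1$, for $0\le j<m$;
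\item $r$ edges between $m$ and $m+1$;
\item one edge between $m+1$ and $0$.
\end{itemize}
All degrees are even and at most $2s$. Write $\delta U$ for the set of edges leaving a set $U$ of vertices. Every non-empty proper $U$ has $|\delta U|\ge r+1$. For an integer $M\ge ns$, to be chosen, put
\[ a_0=a_{m+1}=10^mM,\qquad a_j=10^{m-j}M\quad(1\le j\le m). \]

The \emph{box} $A_j$ is a ball containing a plat on $2a_j$ strands from which $\deg(j)/2$ of the maxima have been removed. The free ends run to the top of the ball. Let $H_j\subset A_j$ be the bridge sphere. For odd $j$ turn the box upside down. Place the boxes at disjoint heights, from bottom to top in the order
\[ 0,\ 2,\ 4,\ \dots,\ m,\quad m-1,\ \dots,\ 3,\ 1,\quad m+1. \]
Join consecutive boxes of the cycle by monotone tubes carrying the bundles of $\Gamma$. Choose the permutations of the plats so that the result is a knot $K$ following an Euler circuit of $\Gamma$, and so that each arc of $K\cap A_j$ crosses $H_j$ at least $M/s$ times.

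We call this the \emph{standard position}. Its width $W$ does not depend on the plats, so we may choose all of them to have distance greater than $4W+10$. Let $U_j^*$ be the set of boxes below $A_j$ for even $j$, and above $A_j$ for odd $j$. The thick level through $A_j$ has $2a_j+x_j^*$ punctures, where $x_j^*=|\delta U_j^*|$. Thus $x_0^*=x_{m+1}^*=0$, and for $1\le j\le m$,
\[ x_j^*=\begin{cases}1+s(j-1)&j\text{ even},\\ 1+r+s(j-1)&j\text{ odd}.\end{cases} \]
In particular $x_j^*\le sj$. By \eqref{squares},
\begin{equation}\label{W}
W/2\le\sum_j(a_j+x_j^*/2)^2\le9a_0^2 .
\end{equation}

The boxes and tubes form a solid torus with a once-punctured meridian disk. Its core has $n$ minima below $n$ maxima, and we arrange the tubes so that it is unknotted. If $b(J)\le n$, we can re-embed the solid torus along an $n$--bridge position of $J$ without changing heights, as in \cite{ST}. This turns $K$ into $K\#J$, so $w(K)\le w(K\#J)\le W$. It remains to show that the standard position is thin, which is done in two steps.

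\begin{lem}\label{span}
For any position of $K$ of width at most $W$, there are distinct regular levels $P_j$ and spheres $C_j\subset A_j$ as follows. The sphere $C_j$ has a large subsurface $G_j\subset P_j$, and it separates the two ends of a product neighborhood of a sphere isotopic to $H_j$ in $A_j$.
\end{lem}

\begin{lem}\label{lower}
There is an absolute constant $C_1$ such that, if $M\ge C_1^n$, then every position as in Lemma \ref{span} has width at least $W$.
\end{lem}

Taking $M=\max\{ns,\lceil C_1^n\rceil\}$ gives $w(K)=W$, and \eqref{W} gives $W\le C^n$.

\begin{proof}[Proof of Lemma \ref{span}]
(Compare \cite{Ha,BS,RuS,JT}.) Write $H=H_j$, and take a product neighborhood $H\times[0,1]$ in which $K$ is vertical. Denote its slices by $H^u$. Work in $X=A_j$ or $X=S^3$, and let $\mathcal D_0,\mathcal D_1$ be the sets of essential curves on $H$ bounding disks in $X\setminus K$ on its two sides. Let $F\subset X$ be a union of disjoint spheres, or an unpunctured disk with boundary in $\partial X$, in general position.

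\medskip\noindent\emph{Claim.} Suppose that $F$ misses a curve of $\mathcal D_0$ on $H^0$ and a curve of $\mathcal D_1$ on $H^1$, and that $d(\mathcal D_0,\mathcal D_1)>2|F\cap K|+10$. Then some regular slice meets $F$ only in curves that are inessential in the slice.

\medskip
Otherwise the set $\Lambda_u$ of essential curves of $F\cap H^u$ is non-empty for all regular $u$. It changes only at saddles and punctures of $F$, and the curves before and after a change can be made disjoint. Restrict to the interval from the last time $\Lambda_u$ is within distance one of $\mathcal D_0$ to the next time it is within distance one of $\mathcal D_1$. Inside this interval, a curve that bounds an unpunctured disk in $F$ does so in $H^u$ as well. Indeed it is not a meridian, and if it were essential an innermost disk argument would put a curve of $\Lambda_u$ in $\mathcal D_0\cup\mathcal D_1$. So a saddle changes $\Lambda_u$ only if none of its three curves bounds an unpunctured disk in $F$. By Euler characteristic there are at most $|F\cap K|$ such saddles. Hence $d(\mathcal D_0,\mathcal D_1)\le2|F\cap K|+10$, which proves the claim.

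Next, $\partial A_j$ is incompressible in $A_j$. Given a disk $F$ with boundary in $\partial A_j$, shrink a compressing disk on each side of the product until it misses $F$. The claim then lets us surger $F$ off a slice. Between that slice and $\partial A_j$ the knot consists of vertical arcs and bridges, so $\partial F$ is trivial. Also $\partial A_j$ is incompressible in the exterior of the boxes, because $\Gamma$ minus a vertex is connected. It follows that $\mathcal D_0$ and $\mathcal D_1$ are the same for $X=S^3$ as for $X=A_j$.

Now let $h$ be the given height function. Shrink two parallel compressing disks on each side toward points of different heights. Then $H^0$ carries two curves of $\mathcal D_0$ with disjoint ranges of height, and likewise for $H^1$. Perturb so that the functions $h|H^u$ form a generic family. Then all their critical points are non-degenerate or of birth-death type, and no level set contains more than two points that are critical points or punctures. With $G$ ranging over the large subsurfaces of $H^u$, put
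\[ \alpha(u)=\sup_G\ \min_G h,\qquad\beta(u)=\inf_G\ \max_G h . \]
These functions are continuous.

We have $\alpha(u)<\beta(u)$ for all $u$. For if $\beta(u)\le t\le\alpha(u)$, the level curves just above and just below $t$ are all inessential. Any two large subsurfaces meet, so a regular neighborhood of a component of the level set at $t$ is large. But this neighborhood has at most four boundary circles and punctures in total, while $2a_j>4$.

Suppose that some $t$ satisfies $\alpha(u)\le t\le\beta(u)$ for all $u$. Let $F$ consist of two regular levels, one on each side of $t$. Take their difference in height to be less than $\min(\beta-\alpha)$, and so small that $F$ misses one of the chosen curves at each end. Since $|F\cap K|\le2W$, the claim gives a slice with a large subsurface disjoint from $F$. This subsurface lies above, below or between the two levels, and each case is impossible.

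So $\beta(u')<\alpha(u)$ for some $u$ and $u'$. Let $P_j$ be a generic level between these heights, distinct from the levels chosen for other boxes. It separates a large subsurface of $H^u$ from a large subsurface of $H^{u'}$. Surger $P_j$ along innermost disks in their caps, each time keeping a sphere that separates them. The final sphere is $C_j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lower}]
Let the position have width $w\le W$, and write $|P_j\cap K|=2y_j=2a_j+x_j$. Given disjoint spheres $S_0,\dots,S_{m+1}$, label each puncture by the index of its sphere. Reading along $K$ gives a cyclic \emph{word}. The word of the $C_j$ contains the word of the $H_j$ as a subsequence, and it has one run of equal labels for each arc of $K$ in a box. We will show that the word of the $P_j$ is that of the thick levels of the standard position.

\medskip\noindent\emph{Swaps.}
Start with $S_j=P_j$, transverse to the caps of all the $C_k$. Choose an innermost circle of intersection on a cap, possibly its boundary. Say that it lies on $S_j$ and bounds the subdisk $E$ of the cap. Let $D\subset S_j$ be the disk it bounds away from $G_j$. Replace $D$ by $E$, pushed off the cap unless $E$ is the whole cap. After finitely many such \emph{swaps}, $S_j=C_j$ for all $j$. No swap increases the number of punctures, so $x_j\ge0$.

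In a swap, $D\cup E$ bounds a ball $B$ disjoint from $S_j\setminus D$. Call the swap \emph{major} if $B$ contains another sphere $S_k$. In that case $\partial B$ has at least $r+1$ punctures. To see this, push it into $B$ and surger it off all the caps, always keeping a sphere that separates $G_j$ from $G_k$. The result has no more punctures, misses every $C_i$, and separates two of them, so it meets every edge of a cut of $\Gamma$. Hence a major swap lowers $|S_j\cap K|$ by at least $r-1$, and $S_j$ undergoes at most $x_j/(r-1)$ major swaps.

If $E$ has a puncture $\xi$, follow $K$ from $\xi$ into $B$ until it reaches a puncture $\xi'$ of $D$. If the swap is not major, this arc meets no other puncture. We then regard $\xi$ as the puncture $\xi'$, moved without changing the cyclic order. If the swap is major, call $\xi$ \emph{new}. Thus all but $x_j/(r-1)$ of the punctures of $C_j$ are \emph{old}: they come from punctures of $P_j$. The correspondence preserves the cyclic order for all labels together.

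\medskip\noindent\emph{A first estimate.}
Call a quantity \emph{bounded} if it is at most $C_2^n$ for an absolute constant $C_2$, whatever the value of $M$.

Consider a run with label $j$ and $\ell$ old punctures, and the subarc of $K$ from the first to the last of the corresponding points of $P_j$. It contains at least $(\ell-3)/2$ entire ascending arcs that cross $P_j$. These subarcs are disjoint, and at most $s$ runs have label $j$. We obtain disjoint sets $\mathcal B_j$ of ascending arcs, where those in $\mathcal B_j$ cross $P_j$ and
\[ |\mathcal B_j|\ge a_j-2s-\frac{x_j}{2(r-1)} . \]
By \eqref{pairs} and \eqref{W} we have $y_j\le3a_0$, so $y_j/(r-1)\le M/2\le a_j/2$. By \eqref{pairs} again,
\[ W/2\ge\sum_j|\mathcal B_j|\,y_j\ge\sum_j\bigl(a_j^2+a_jx_j/4-6sa_0\bigr). \]
Comparing with \eqref{W} and dividing by $M$ shows that every $x_j$ is bounded.

For two of the levels $P_j$ that are adjacent in height, let $z$ be the number of ascending arcs crossing both. Each $z$ is bounded, because $y_j-|\mathcal B_j|$ is bounded and the $\mathcal B_j$ are disjoint. Counting in \eqref{pairs} only the pairs that cross a common $P_j$ gives
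\begin{equation}\label{valleys}
w/2\ge\sum_jy_j^2-\sum z^2 .
\end{equation}
With \eqref{W}, this shows that $\sum a_j(x_j-x_j^*)$ is at most a bounded quantity. It is also a multiple of $M$. So for suitable $C_1$ and $M\ge C_1^n$,
\begin{equation}\label{linear}
\sum_ja_j(x_j-x_j^*)\le0 .
\end{equation}
Each run has at least $M/s$ letters, so we may also assume that every run contains an old puncture.

\medskip\noindent\emph{An exact count.}
Mark one old puncture in each run, and follow the marks through the swaps. At every stage they cut $K$ into arcs, which we identify with the edges of $\Gamma$. Call a puncture of $S_j$ \emph{local} if it lies on an edge incident to $j$. All punctures of $C_j$ are local.

Suppose that in a swap on $S_j$ the ball $B$ contains neither neighboring sphere $S_{j\pm1}$. Then the word of all local punctures passes to a subsequence. This is clear unless the swap is major and $\xi$ is local. In that case both ends of the edge through $\xi$ lie outside $B$, since marks are never discarded. So the arc from $\xi$ to $\xi'$ stays in that edge and meets no other local puncture.

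Suppose instead that $B$ contains one or both neighbors, joined to $j$ by $T$ edges in all. Each of these edges crosses $D\cup E$, so the number of local punctures of $S_j$ drops by at least $T-2$. For $1\le j\le m$ this is positive.

Along $G_j$, one side of $S_j$ agrees with the side of $C_j$ facing away from $\partial A_j$. Let $U_j$ be the set of $k\ne j$ for which $P_k$ lies on that side of $P_j$. At the end no other sphere lies on that side, so each $S_k$ with $k\in U_j$ lies in $B$ during some swap on $S_j$. Also $P_j$ crosses every edge of $\delta U_j$ not incident to $j$, in a puncture that is not local. We conclude the following.
\begin{enumerate}
\item[(A)] For $1\le j\le m$, $x_j$ is at least the number of edges of $\delta U_j$ not incident to $j$. If equality holds, no swap on $S_j$ encloses a neighbor.
\item[(B)] For $1\le j\le m$, $x_j\ge|\delta U_j|-4$.
\item[(C)] If $U_j\ne\emptyset$, then $x_j\ge r-1$. If $x_j=0$, no swap on $S_j$ is major.
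\end{enumerate}

\medskip\noindent\emph{The spiral is forced.}
We claim that $U_j=U_j^*$ for all $j$. If not, let $j$ be the first failure in the order $0,m+1,1,2,\dots,m$. If $j$ is $0$ or $m+1$, then $x_j-x_j^*\ge r-1$ by (C). The other of these two vertices has $x-x^*\ge0$, and $x_k-x_k^*\ge-sk$ for $1\le k\le m$.

Suppose that $1\le j\le m$. Then $P_0$ and $P_{m+1}$ are the extreme levels, and reversing $h$ if necessary we take $P_0$ lowest. Each vertex $i$ preceding $j$ has $x_i\ge x_i^*$, by (A) if $1\le i<j$. Since $U_i=U_i^*$ for these vertices, the levels $P_j,\dots,P_m$ lie above $P_i$ for even $i<j$ and below $P_i$ for odd $i<j$. So for $j\le k\le m$ the cut $\delta U_k$ contains the single edge and the $j-1$ bundles joining $0,\dots,j-1$. By (A),
\[ x_k-x_k^*\ge-s(k-j+1). \]
If $\delta U_j$ contained none of the bundles joining $j-1,\dots,m$, then none of these vertices would lie in $U_j$, which would give $U_j=U_j^*$. So $|\delta U_j|\ge1+sj\ge x_j^*+2r$, and (B) gives $x_j-x_j^*\ge r-1$.

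In either case
\[ \sum_ka_k(x_k-x_k^*)\ge a_j\Bigl(r-1-3r\sum_{i\ge1}(i+1)10^{-i}\Bigr)=a_j\Bigl(\tfrac{8}{27}r-1\Bigr)>0, \]
contrary to \eqref{linear}. This proves the claim.

Now $x_j\ge x_j^*$ for all $j$, so $x_j=x_j^*$ by \eqref{linear}. By (A) and (C) no swap encloses a neighbor. The local punctures of the $P_j$ therefore spell a word containing the word of the $H_j$, and by counting the two are equal. The remaining punctures of $P_j$ consist of one on each edge of $\delta U_j^*$, and their places in the word are forced by the order of the heights. So the word of the $P_j$ is that of the thick levels of the standard position.

Finally, each $z$ in \eqref{valleys} is at most the number of places in this word where the label of the lower level is followed by that of the upper. That number is the size of the corresponding thin level of the standard position. Hence \eqref{valleys} and \eqref{squares} give $w\ge W$.
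\end{proof}

The standard position is therefore thin, and Theorem \ref{absorb} follows.
\end{proof}

\end{document}
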